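\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\To}{\Rightarrow}
\newcommand{\nTo}{\nRightarrow}
\newcommand{\Both}{\Leftrightarrow}

\title{{\bf Obstructions to List Coloring in $(P_t,H)$-Free Graphs:\\ A Complete Classification}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a hereditary graph class list-finite if, for every $k$, it has only finitely many minimal obstructions to list $k$-coloring. Such a class has finitely many $k$-vertex-critical graphs for every $k$, and it admits polynomial-time certifying algorithms for list $k$-coloring.

We determine, for every $t$ and every graph $H$, whether the class of $(P_t,H)$-free graphs is list-finite. This settles all classes defined by two connected forbidden induced subgraphs. The answer is different for $t=5$, $t=6$, $t=7$ and $t\ge 8$. For instance, there are finitely many $k$-vertex-critical ($P_7$, house)-free graphs for every $k$. We also settle all classes defined by two triangle-free graphs. The proofs rest on one structure theorem: a hereditary class that is not list-finite contains a homogeneous array of independent sets, linked in sequence by matchings and half graphs.
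\end{abstract}

\section{Introduction}

We write $H\le G$, and say that $G$ {\em contains} $H$, if $H$ is isomorphic to an induced subgraph of $G$. A graph is {\em $(H_1,H_2)$-free} if it contains neither $H_1$ nor $H_2$. The symbols $P_t$, $C_t$, $K_t$ and $K_{r,s}$ have their usual meaning, $+$ denotes disjoint union, and a {\em linear forest} is a disjoint union of paths. A graph is {\em $k$-vertex-critical} if its chromatic number is $k$ and drops when any vertex is deleted.

Let $L$ assign a subset of $[k]=\{1,\ldots,k\}$ to each vertex of $G$. The pair $(G,L)$ is a {\em minimal $k$-obstruction} if $G$ has no $L$-coloring but $G-v$ has one for every vertex $v$. When all lists equal $[k]$, these are the $(k+1)$-vertex-critical graphs. A hereditary class is {\em list-finite} if for every $k$ there are finitely many minimal $k$-obstructions whose graph is in the class. In such a class, list $k$-coloring is solved in polynomial time by searching for the obstructions. A negative answer comes with a certificate of bounded size, and otherwise a coloring is found by fixing colors one at a time.

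K.~Cameron, Goedgebeur, Huang and Shi~\cite{CGHS} asked which sets of forbidden induced subgraphs leave only finitely many $k$-vertex-critical graphs. For one forbidden graph the answer is now known. Chudnovsky, Goedgebeur, Schaudt and Zhong~\cite{CGSZ} treated 3-coloring and list 3-coloring, and Rz\k{a}\.zewski~\cite{R26} proved that $(P_4+sP_1)$-free graphs are list-finite, which was the last open case.

With two forbidden graphs, the odd cycles show that one of them must be a linear forest, so the basic classes are the $(P_t,H)$-free graphs. For $t=5$, the graphs $H$ on four vertices were classified in~\cite{CGHS}. Many graphs on five vertices were then treated one at a time, for example in~\cite{BH26,J26}, and Beaton and B.~Cameron~\cite{BC26} recently classified all bipartite $H$. Much less is known for longer paths. Finiteness holds when $H$ is complete bipartite~\cite{HH17,KP19}. It was left open for 6-vertex-critical ($P_6$, bull)-free graphs in~\cite{BH26}, and for 4-vertex-critical $(P_7,K_3)$-free graphs in~\cite{GS18,ZJSGH}. The complexity of 4-coloring $(P_7,K_3)$-free graphs is listed as open in~\cite{JKMM}.

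\subsection{Our Contributions}

We classify the list-finite classes of $(P_t,H)$-free graphs for all $t$ and all $H$. The answer involves four families of graphs.
\begin{itemize}
\item For $s\ge2$, $Q_s$ has vertex set $\{0,1,\ldots,3s+1\}$, and $i,j$ are adjacent if $|i-j|\ge s$.
\item $I_s$ is obtained from $K_{s,s}$ by attaching one pendant vertex to each end of one edge and adding $s$ isolated vertices.
\item $R_s$ is obtained from $K_{2,s}$ by adding a vertex adjacent to both ends of one edge. The graph $R_2=\overline{P_5}$ is the {\em house}.
\item $B_s$ is a triangle with one pendant vertex at one corner and $s$ pendant vertices at another. The graph $B_1$ is the {\em bull}.
\end{itemize}

\begin{theorem}\label{thm:main}
The class of $(P_t,H)$-free graphs is list-finite if and only if $t\le 4$ or, for some $s$, one of the following holds.
\begin{enumerate}[(i)]
\item $t=5$ and $H\le Q_s$.
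\item $t=6$ and $H$ is contained in $I_s$, $R_s$ or $B_s$.
\item $t=7$ and $H$ is contained in $I_s$, $R_s$ or the bull.
\item $t\ge 8$ and $H\le I_s$.
\end{enumerate}
\end{theorem}

The cases $t=6$ and $t=7$ are the heart of the paper. On $P_6$-free and $P_7$-free graphs, 5-coloring is NP-complete~\cite{H16}. Theorem~\ref{thm:main} gives finitely many $k$-vertex-critical graphs, and a polynomial-time algorithm for list $k$-coloring, in the $(P_7,R_s)$-free, ($P_7$, bull)-free and $(P_6,B_s)$-free graphs. This answers the three questions mentioned above. The single class of ($P_7$, house)-free graphs includes the $(P_7,K_3)$-free graphs, the $(P_5,\overline{P_5})$-free graphs of~\cite{DHHMMP} and the $(P_6,C_4)$-free graphs of~\cite{HH17}.

Our second classification allows disconnected linear forests. A {\em chain graph} is a bipartite $2P_2$-free graph. We need four particular chain graphs.
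\begin{itemize}
\item $W_s$ consists of independent sets $A,B,C,D$ of size $s$, with $A$ complete to $C\cup D$, $B$ complete to $D$, and one edge between $B$ and $C$.
\item $T_s$ is the double star whose two adjacent centers have $2$ and $s$ leaves.
\item $D_s$ is the double star with $s$ leaves at each center, plus one edge joining leaves of different centers.
\item $C_4^{++}$ is $C_4$ with two pendant vertices at the same vertex.
\end{itemize}

\begin{theorem}\label{thm:second}
Suppose that $H_1$ and $H_2$ are both triangle-free, or that one of them is a linear forest containing $3P_2$. The class of $(H_1,H_2)$-free graphs is list-finite if and only if $\{H_1,H_2\}=\{F,H\}$ and, for some $s$, one of the following holds.
\begin{enumerate}[(i)]
\item $F\le P_4+sP_1$.
\item $F\le sP_2$ or $F\le P_5+sP_1$, and $H$ is a chain graph.
\item $F\le 2P_3$ and $H\le W_s$.
\item $F\le sP_3$ and $H\le D_s$.
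\item $F\le sP_4$, and $H\le T_s$ or $H\le C_4^{++}$.
\item $F$ is a linear forest and $H\le I_s$.
\end{enumerate}
\end{theorem}

Every positive case of these theorems gives finiteness of the $k$-vertex-critical graphs. The negative cases use lists in general, so they do not determine where finiteness of vertex-critical graphs ends when $t\ge 6$. For $t=5$ no lists are needed, and we obtain the answer to a problem of~\cite{BC26}.

\begin{corollary}\label{cor:P5}
There are finitely many $k$-vertex-critical $(P_5,H)$-free graphs for every $k$ if and only if $H\le Q_s$ for some $s\ge2$.
\end{corollary}

The main tool is Theorem~\ref{thm:cascade}, which holds in every hereditary class. It replaces an unknown sequence of large obstructions by one homogeneous object that we call a cascade. Its proof starts from a variant of the propagation paths of~\cite{CGSZ}. Related arrays of matchings and half graphs occur in the study of labelled well-quasi-ordering~\cite{DL26,DMT26}. The proof uses compactness, so it gives no explicit bound on the order of the obstructions.

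Section~\ref{sec:pre} introduces cascades. Section~\ref{sec:new} proves the structure theorem and the finiteness results. Section~\ref{sec:class} gives the constructions and completes both classifications.

\section{Preliminaries}\label{sec:pre}

Two vertex sets are {\em complete} to each other if all edges between them are present. We use some countable graphs as auxiliary objects, and say that such a graph {\em lies in} a class if all its finite induced subgraphs do.

\medskip
\noindent{\bf Forcing sequences.} A {\em $k$-forcing sequence} is a path $v_1,\ldots,v_n$, not necessarily induced, with colors $c_1,\ldots,c_n\in[k]$ such that whenever $i<j$ and $c_i=c_j$, the vertex $v_i$ is adjacent neither to $v_j$ nor (if $j<n$) to $v_{j+1}$.

\begin{lemma}\label{lem:forcing}
Let $f(1)=1$ and $f(n+1)=1+kf(n)$. Every minimal $k$-obstruction $(G,L)$ with more than $f(n)$ vertices has a $k$-forcing sequence on $n$ vertices.
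\end{lemma}

\begin{proof}
We show by induction on $n$ that the sequence can start at any vertex $v$, and can satisfy $c_i\in L(v_i)$ for all $i$ and $c_i\in L(v_{i+1})$ for $i<n$. For $n=1$ we only need $L(v)\neq\emptyset$, which follows from minimality.

Let $|G|>f(n+1)$. For $c\in L(v)$, obtain $L_c$ by deleting $c$ from the lists of the neighbors of $v$. Then $(G-v,L_c)$ includes a minimal obstruction $(G_c,L_c)$. The subgraph induced by $v$ and all the $G_c$ is not $L$-colorable, so it is $G$. Hence $|G_c|>f(n)$ for some $c$. As $G_c$ is $L$-colorable, it has a neighbor $v_2$ of $v$ with $c\in L(v_2)$. Apply induction to $(G_c,L_c)$ and $v_2$, and put $v_1=v$ with $c_1=c$ in front. If $j\ge2$ and $c_j=c$, then $c$ belongs to $L_c(v_j)$ and $L_c(v_{j+1})$, so neither vertex is adjacent to $v$.
\end{proof}

A {\em $p$-periodic path} is a graph on $\mathbb Z$ in which $i$ is adjacent to $i+1$, and no $j>i+1$ with $j-i\equiv 0$ or $1\pmod p$ is adjacent to $i$. Edges other than the edges $\{i,i+1\}$ are called {\em long}.

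\begin{lemma}\label{lem:periodic}
If a $p$-periodic path with $p\ge2$ lies in a hereditary class, then the class is not list-finite.
\end{lemma}

\begin{proof}
Take the vertices $1,\ldots,n$ and colors modulo $p$. Let $L(1)=\{1\}$, $L(n)=\{n-1\}$, and $L(i)=\{i-1,i\}$ otherwise. Propagating from vertex $1$ shows that there is no $L$-coloring. After deleting $m$, give $i$ the color $i$ if $i<m$ and the color $i-1$ if $i>m$. This coloring is proper.
\end{proof}

\noindent{\bf Arrays and cascades.} An {\em array} is a graph whose vertex set is partitioned into independent sets $x=\{x_i:i\in\mathbb Q\}$, called {\em columns}, such that the adjacency of $x_i$ and $y_j$ depends only on $x$, $y$ and whether $i<j$, $i=j$ or $i>j$. The index $i$ is the {\em row} of $x_i$. We write
\[
x\To y \ \text{ if $x_i$ is adjacent to $y_j$ for $i<j$},\qquad x\sim y\ \text{ if $x_i$ is adjacent to $y_i$}.
\]
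In particular $x\nTo x$. A finite or infinite sequence of distinct columns is a {\em cascade} if the following hold.
\begin{description}
\item[(C1)] If $b$ immediately follows $a$, then $a\sim b$ and $a\nTo b$.
\item[(C2)] If $c$ comes after $a$ but not immediately, and $a\sim c$, then $a\To c$.
\end{description}
Consecutive columns $a,b$ form a {\em link} $ab$. It is a {\em matching} if $b\nTo a$. It is a {\em half link} if $b\To a$, and then $a_i$ is adjacent to $b_j$ exactly when $j\le i$. Three consecutive columns form a {\em triple} $abc$. It is {\em open} if $a\nTo c$ and $c\nTo a$, in which case (C2) shows that there is no edge between $a$ and $c$. Otherwise it is {\em closed}.

Reversing both the order of the columns and the order of the rows turns a finite cascade into a cascade and preserves these notions. We call this the {\em mirror symmetry}.

The {\em outer vertices} of a column $p$ are $p^-=p_{-10}$ and $p^+=p_{10}$. Whenever one is used, all other vertices under discussion have rows in $(-10,10)$. So we may say that $p^-$ is adjacent to the column $x$ when $p\To x$, and that $p^+$ is adjacent to $x$ when $x\To p$. The {\em trace} of an outer vertex on a triple is the binary word recording its adjacency to the three columns. Finally, $x_{(i,j)}$ denotes the set of vertices of $x$ with rows strictly between $i$ and $j$.

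\section{New Results}\label{sec:new}

\subsection{Arbitrary Hereditary Classes}

\begin{theorem}\label{thm:cascade}
Let $\mathcal C$ be a hereditary class that is not list-finite. Then some array lying in $\mathcal C$ has an infinite cascade with the following properties. Each column $x$ of the cascade has a label $\gamma(x)$ from a finite set and an associated column $x'$ of the array, such that
\begin{description}
\item[(C3)] the initial segment ending with $x$, followed by $x'$, is a cascade;
\item[(C4)] if $\gamma(x)=\gamma(y)$, then $x\nTo y$ and $x\nTo y'$.
\end{description}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:forcing}, for some $k$ the class has arbitrarily long $k$-forcing sequences. By K\H{o}nig's Lemma there is a colored graph on $\{\ldots,-2,-1,0\}$ that lies in $\mathcal C$ and in which every finite final segment is a $k$-forcing sequence.

Fix a nonprincipal ultrafilter on $\mathbb N$, and let ``almost all $n$'' refer to it. Our columns are vertex-valued functions $x(n)$, defined for almost all $n$, that take each fixed value for almost no $n$. Two columns are identified if they agree for almost all $n$. Let $\gamma(x)$ be the color that $x(n)$ has for almost all $n$. Let $N^*(x)$ be the set of vertices that are adjacent to $x(n)$ for almost all $n$. Define $x\To y$ if $y(n)\in N^*(x)$ for almost all $n$, and $x\sim y$ if $x(n)$ is adjacent to $y(n)$ for almost all $n$. Put $x'(n)=x(n)+1$.

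Let $\gamma(x)=\gamma(y)$, and let $y(n)$ have this color. For almost all $m$, the vertex $x(m)$ precedes $y(n)$ and has the same color. So neither $y(n)$ nor $y'(n)$ is in $N^*(x)$. This gives (C4), and in particular $x\nTo x$ and $x\nTo x'$.

The first column of the cascade is $n\mapsto -n$. Given a column $x$, define the next column $y$ by
\[
y(n)=\max\{v>x(n): v \text{ is adjacent to } x(n) \text{ and } v\notin N^*(x)\}.
\]
For almost all $n$ the set contains $x'(n)$, so $y$ is defined. If $y(n)=v$ for almost all $n$, then $v\in N^*(x)$, which is impossible. Thus $y$ is a column, and $x\sim y$ and $x\nTo y$. By maximality, every neighbor of $x(n)$ larger than $y(n)$ is in $N^*(x)$. Hence $x\sim z$ implies $x\To z$ whenever $z(n)>y(n)$ for almost all $n$. This proves (C1), (C2) and (C3).

Form the array on the columns $x$ and $x'$ prescribed by $\To$ and $\sim$. To embed finitely many columns and $m$ rows in our graph, choose $n_m,n_{m-1},\ldots,n_1$ in this order and map $x_i$ to $x(n_i)$. Almost every choice of $n_i$ has the following properties, for all columns $x,y$ under consideration.
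\begin{itemize}
\item The vertices $x(n_i)$ are distinct and new, and are adjacent to each other as $\sim$ prescribes.
\item We have $y(n_i)\in N^*(x)$ if and only if $x\To y$.
\item A vertex chosen before is adjacent to $x(n_i)$ if and only if it is in $N^*(x)$.
\end{itemize}
So the map is an induced embedding, and the array lies in $\mathcal C$.
\end{proof}

In each proof below we suppose that the class is not list-finite, take the {\em main cascade} given by Theorem~\ref{thm:cascade}, and find a forbidden graph. We may discard finitely many initial columns. So we assume that every label that occurs does so infinitely often, and that the columns we consider have as many predecessors as we need. Unless stated otherwise, $a,b,c,\ldots$ are consecutive columns. Paths are listed in order and are induced.

\subsection{Excluding a Chain Graph}

\begin{theorem}\label{thm:chain}
In each of the cases (i)--(vi) of Theorem~\ref{thm:second}, the class of $(F,H)$-free graphs is list-finite.
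\end{theorem}

\begin{proof}
Case (i) follows from case (vi) with $H=F$, since $P_4+sP_1\le I_s$. In the other cases $H$ is a chain graph. Two columns with $x\To y$ and $y\nTo x$ contain all half graphs, and hence all chain graphs. So $\To$ is symmetric, and we write it as $\Both$. In particular every link is a matching. Some pair satisfies $x\Both y$, as otherwise each row of the cascade is an infinite induced path and contains $F$.

(ii) A link contains $sP_2$. Since some pair satisfies $x\Both y$, an outer vertex $w$ is adjacent to exactly one column of some link, say to $a$ and not to $b$. Then $b_1a_1wa_2b_2$ and further vertices of $b$ give $P_5+sP_1$.

(iii) and (iv) An open triple contains $sP_3$, so $a\Both c$ and $b\Both d$. If $a\Both d$, choose vertices of $a,b,c,d$ in distinct rows, except for one edge $b_ic_i$. This gives $W_s$, which contains $D_s$. Otherwise $a_1c_2a_3$ and $b_4d_5b_6$ give $2P_3$, and we get $D_s$ from the centers $a_0,b_0$, the edge $c_1d_1$ and further vertices of $c$ and $d$ in distinct rows.

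(v) Both $T_s$ and $C_4^{++}$ are contained in $D_{s+3}$, and in a graph obtained from $P_4$ by replacing its vertices with large independent sets. This implies the following.
\begin{quote}
$(*)$ If $\{p,q\}$ and $\{u,v\}$ are disjoint links with $p\Both u$ and $q\Both v$, then $p\Both v$ and $q\Both u$.
\end{quote}
Indeed, if neither conclusion holds we find $D_{s+3}$ as above, and if exactly one holds then $\Both$ forms a $P_4$ on the four columns.

Let $abc$ be closed. Then $b\not\Both d$ by $(*)$. If also $a\not\Both d$, then $b_0$ and $d_0$ are pendant vertices at $c_0$ in a large complete bipartite graph between $a$ and $c$, which gives $T_s$ and $C_4^{++}$. So $a\Both d$. Since the array is $sP_4$-free, any four consecutive columns include a pair related by $\Both$. Hence $b\Both e$ or $c\Both e$. In the latter case $cde$ is closed, and the mirror image of what we have just shown gives $b\Both e$. Now $(*)$ for the links $ab$ and $de$ gives $b\Both d$, a contradiction. So all triples are open. But then $a\Both d$ and $b\Both e$, and $(*)$ gives the same contradiction.

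(vi) Choose $x\Both y$ as close together as possible, with $x$ first. Let $u$ be the column after $x$ and $v$ the column before $y$; possibly $u=v$. No pair among $x,u,v,y$ other than $x,y$ is related by $\Both$. The vertices $x_1,\ldots,x_s$, $y_{s+1},\ldots,y_{2s}$, $u_1$, $v_{2s}$ and $u_{2s+1},\ldots,u_{3s}$ induce $I_s$.
\end{proof}

\subsection{$P_5$-Free Graphs}

\begin{theorem}\label{thm:P5}
For every $s\ge2$, the class of $(P_5,Q_s)$-free graphs is list-finite.
\end{theorem}

\begin{proof}
No outer vertex is adjacent to exactly one column of a matching link, by the $P_5$ in the proof of (ii) above. Suppose that $ab$ is a half link and $bc$ is a matching. Then $a^-$ shows that $a\nTo c$, and $c_1b_1a_1b_0a_0$ is a $P_5$. By mirror symmetry, all links are of the same kind. If they are all matchings, then no $x^-$ is adjacent to a later column, and the rows are induced paths. So all links are half links.

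We have $a\sim c$, as otherwise $b_0a_1b_1c_1b_2$ is a $P_5$. Hence $a\To c$. We have $c\To a$ because of $c_0b_4c_2a_1c_5$. So columns at distance two are complete to each other. Next, $a\To d$ because of $a_1c_3b_4d_5b_2$.

Suppose that $d\To a$. Number $a,b,c,d$ from $0$ to $3$, and map the vertex $js+r$ of $Q_s$, where $0\le r<s$, to column $j$ and row $-r-j/4$. This is an induced embedding. So we may assume that $d\nTo a$ for all columns at distance three.

There is no edge between $a$ and $e$. Indeed, $a\To e$ gives the path $a_1e_3b_2d_0b_4$, and $e\To a$ gives $e_1a_3b_2d_0b_4$. Further, an outer vertex $w$ that is nonadjacent to $b$ or to $d$ is adjacent to both or neither of $a$ and $e$. Outside the diagonal, $a$ and $e$ form the same half graph with $b$. So if $w$ is adjacent to $a$ but not to $b$ or $e$, then $wa_2b_1e_4b_3$ is a $P_5$. The other cases follow by exchanging $a$ and $e$ or reversing the rows.

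Apply this to $x^-$, which is adjacent to the columns $2$ and $3$ steps after $x$ and nonadjacent to those $1$ and $4$ steps after $x$. We find in turn that it is nonadjacent to the column $5$ steps after $x$, adjacent to those $6$ and $7$ steps after $x$, and nonadjacent to the one $8$ steps after $x$.

Let $a,b,\ldots,h,i$ be nine consecutive columns. Then $b\sim e$ because of $a_0b_0e_1f_0e_0$. Next, $a\sim g$ because of $b_1a_1c_2e_0g_1$, and $b\sim i$ because of $a_0b_0e_1f_0i_0$. So among eight consecutive columns, the relation $\sim$ holds exactly at distances $1,2,3,6,7$. Map the vertices
\[
1,\ s+1,\ 2s+1,\ 3s+1,\ 0,\ s,\ 2s,\ 3s
\]
of $Q_s$ to $a_0,b_0,\ldots,h_0$ in this order. For $2\le r<s$, map $r$, $s+r$ and $2s+r$ to $a_{1-r}$, $b_{1-r}$ and $c_{1-r}$. The relations found above show that this is an induced embedding.
\end{proof}

\subsection{$P_6$-Free and $P_7$-Free Graphs}

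\begin{theorem}\label{thm:P7}
For every $s$, the classes of $(P_7,R_s)$-free graphs, $(P_6,B_s)$-free graphs and ($P_7$, bull)-free graphs are list-finite.
\end{theorem}

We treat the three classes together. The array is $P_7$-free, and it is either $R_s$-free (the {\em house case}) or $B_s$-free (the {\em bull case}). Let $S$ be an infinite independent set. We use two pieces of notation.
\begin{itemize}
\item $\langle t,y,z\mid y',S\rangle$ means that $tyz$ is a triangle, $\{y,y'\}$ is complete to $S\cup\{z\}$, and there are no other edges. This contains $R_s$.
\item $[t,u,v\mid p,S]$ means that $tuv$ is a triangle, $p$ is adjacent to $u$, $S$ is complete to $v$, and there are no other edges. This contains $B_s$.
\end{itemize}
Claims~\ref{c:bull}--\ref{c:trace} hold for every cascade in the array.

\begin{claim}\label{c:bull}
In the bull case, no trace is $110$ or $011$. Hence no outer vertex of a column of the cascade is adjacent to both columns of a link.
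\end{claim}

\begin{proof}
Let $w$ have trace $110$ on $abc$. If $a\To c$, we have $[b_0,a_0,w\mid c_1,b_{(0,1)}]$. Otherwise we have $[a_0,b_0,w\mid c_0,a_{(-1,0)}]$. The trace $011$ is the mirror image. The second statement follows because $p^\pm$ is not adjacent to $p$.
\end{proof}

\begin{claim}\label{c:twin}
Let $p,q,r$ be columns of the cascade with $q\ne r$ and $q\nTo r$, where in the bull case $qr$ is a link. Suppose that $p^-$ or $p^+$ is adjacent to both $q$ and $r$. Then no vertex of $p$ is adjacent to exactly one end of an edge between $q$ and $r$. In particular, if $r\To q$, then $p$ is complete to $q\cup r$.
\end{claim}

\begin{proof}
In the bull case the hypothesis never holds. In the house case we may assume by mirror symmetry that the outer vertex is $p^-$. Let $tz$ be an edge between $q$ and $r$, and let $p_i$ be adjacent to $z$ but not to $t$. We may take these three vertices in rows between $0$ and $1$. Then we have $\langle t,p^-,z\mid p_i,r_{(1,2)}\rangle$. The last statement follows because $q\cup r$ is connected when $r\To q$.
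\end{proof}

\begin{claim}\label{c:diag}
If $abc$ has a half link, then $c\nTo a$ and $a\not\sim c$. In the house case, $a\not\sim c$ for every triple.
\end{claim}

\begin{proof}
In the house case, $a\sim c$ gives $\langle b_0,a_0,c_0\mid a_{-1},c_{(0,1)}\rangle$. By mirror symmetry, let $ab$ be a half link. In the bull case, $a\sim c$ gives $[b_0,c_0,a_0\mid a_{-1},b_{(-1,0)}]$. If $c\To a$, then $a^+$ is adjacent to $b$ and $c$, while $a_0$ is adjacent to $b_0$ but not to $c_0$. This contradicts Claim~\ref{c:twin}.
\end{proof}

\begin{claim}\label{c:trace}
The following traces on $abc$, and their mirror images, are impossible for any outer vertex $w$ of the array.
\begin{enumerate}[(i)]
\item $110$, unless $abc$ is open and $bc$ is a matching.
\item $001$, if $abc$ is open and $bc$ is a matching.
\item $101$, if $abc$ is closed and has a half link.
\item $010$, if both links are matchings and exactly one of $a\To c$ and $c\To a$ holds.
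\end{enumerate}
\end{claim}

\begin{proof}
(i) By Claim~\ref{c:bull} we are in the house case. If $bc$ is a half link, we have $\langle a_0,w,b_0\mid c_{-1},b_{(0,1)}\rangle$. If $a\To c$, we have $\langle b_0,w,a_0\mid c_1,a_{(-1,0)}\rangle$. If $c\To a$, both links are matchings and we have $\langle b_0,w,a_0\mid c_{-1},a_{(0,1)}\rangle$.

(ii) If $ab$ is a matching, $a_1b_1c_1wc_2b_2a_2$ is a $P_7$. Otherwise $c_3wc_2b_2a_2b_1a_1$ is.

(iii) We may assume that $ab$ is a half link. Since $a\To c$ and $c\nTo a$, we have both $\langle c_1,w,a_0\mid b_0,a_{(1,2)}\rangle$ and $[c_2,a_1,w\mid b_0,c_{(0,1)}]$.

(iv) If $a\To c$, then $a_5b_5wb_1a_1c_3a_2$ is a $P_7$. If $c\To a$, reverse the rows.
\end{proof}

We refer to these four rules, including their mirror images, as (i)--(iv). We now turn to the main cascade.

\begin{claim}\label{c:HH}
No two consecutive links are half links.
\end{claim}

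\begin{proof}
Let $ab$ and $bc$ be half links. Then $a\To c$, as otherwise $a_1b_1a_2b_2c_2b_3c_3$ is a $P_7$. By Claim~\ref{c:diag}, $c\nTo a$, $a\not\sim c$ and $d\nTo b$. Also $a\nTo d$, as otherwise $a^-$ has trace $011$ on $bcd$, contrary to (i).

Suppose that $cd$ is a matching. If $d\nTo a$, then $d_0c_0b_4c_2a_1c_5a_3$ is a $P_7$. If $d\To a$, then $a^+$ has trace $101$ on $bcd$. So $bcd$ is open by (iii), and $d_5c_5a_1c_3b_4c_0b_2$ is a $P_7$.

Hence $cd$ is a half link, and by the same argument so is $de$. As above, $b\nTo e$, $c\To e$ and $c\not\sim e$. Rule (iii) for $e^+$ on $abc$ gives $a\nTo e$. Now $a_4b_1a_3c_4a_0c_2e_4$ is a $P_7$.
\end{proof}

\begin{claim}\label{c:open}
Every triple with a half link is open.
\end{claim}

\begin{proof}
Let $bc$ be a half link. Then $ab$ and $cd$ are matchings, $c\nTo a$ and $d\nTo b$. By mirror symmetry it suffices to rule out $b\To d$. Suppose that $b\To d$. Rule (i) for $d^+$ on $abc$ gives $a\nTo d$. If $a\nTo c$, then rule (ii) for $d^-$ gives $d\nTo a$, and $a_1b_1d_4b_3c_2b_5a_5$ is a $P_7$. So $a\To c$. If $d\To a$, then $a_1c_8a_5d_4b_3d_9b_7$ is a $P_7$. If $d\nTo a$, then $b_0d_2b_1a_1c_4a_3b_3$ is a $P_7$.
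\end{proof}

\begin{claim}\label{c:closed}
Let $a,b,c,d$ be consecutive in a cascade, and let $ab$ and $bc$ be matchings.
\begin{enumerate}[(a)]
\item If exactly one of $a\To c$ and $c\To a$ holds, then $a\To c$, the link $cd$ is a half link, and $bcd$ is open.
\item If the cascade is the main one, or if $cd$ is a half link and $bcd$ is open, then $a\To c$ and $c\To a$ do not both hold.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Rules (i) and (iv) for $d^+$ give $b\nTo d$. If $cd$ is a matching, the same rules for $d^-$ give $d\nTo b$. Otherwise Claim~\ref{c:diag} does. So $bcd$ is open.

Suppose that $c\To a$. If $cd$ is a matching, then rule (ii) for $a^-$ on $bcd$ gives $a\nTo d$, and $d_2c_2b_2a_2c_1b_1a_1$ is a $P_7$. If $cd$ is a half link, then $d\nTo a$ by Claim~\ref{c:twin} for $a^+$, and $b_1c_1a_3b_3c_3d_2c_4$ is a $P_7$.

So $a\To c$. Suppose that $cd$ is a matching. Rule (ii) for $a^+$ gives $d\nTo a$. If $a\sim c$, we are in the bull case, so $a\nTo d$ by Claim~\ref{c:bull}, and we have $[b_0,c_0,a_0\mid d_0,c_{(0,1)}]$. If $a\not\sim c$, then $a\not\sim d$ by (C2) and Claim~\ref{c:twin}, and $d_1c_1b_1a_1c_2b_2a_2$ is a $P_7$.

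(b) Suppose that both hold. Let $z$ be the last column such that $a^+$ is adjacent to all columns from $c$ to $z$, and let $u$ follow $z$. In the main cascade $u$ exists by (C4). In the bull case $z=c$ by Claim~\ref{c:bull}. In the house case $a\not\sim c$, so by Claim~\ref{c:twin} there is no half link between $c$ and $z$. Thus $z=c$ and $u=d$ whenever $cd$ is a half link.

By Claim~\ref{c:twin}, $z_0$ and $c_0$ have the same neighbors in $a$. Moreover $a\nTo u$, as otherwise $a^-$ is adjacent to $z$ and $u$ while $a_1$ is adjacent to $z_0$ but not to $u_0$. So there is no edge between $a$ and $u$.

If $a\sim c$, we are in the bull case and $u=d$. We then have $[a_0,b_0,c_0\mid d_1,a_{(-1,0)}]$ if $b\To d$, and $[b_0,c_0,a_0\mid d_0,c_{(-1,0)}]$ otherwise. So $a\not\sim c$. If $zu$ is a matching, then $u_1z_1a_3z_2a_1z_3u_3$ is a $P_7$. If $zu$ is a half link, then $z=c$ by rule (i) for $a^+$. The triple $bcd$ is open by Claim~\ref{c:open} or by hypothesis, and $d_3c_3d_2c_2a_3c_1b_1$ is a $P_7$.
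\end{proof}

By Claims~\ref{c:open} and~\ref{c:closed} and mirror symmetry, a closed triple $abc$ of the main cascade consists of two matchings, satisfies $a\To c$ and $c\nTo a$, and has a half link on each side.

\begin{claim}\label{c:shape}
The main cascade has infinitely many half links. Two successive half links $ab$ and $cd$ are separated either by one matching $bc$, or by a closed triple $bmc$.
\end{claim}

\begin{proof}
If all links from some point on are matchings, then all triples from there on are open. By rule (ii), no $x^-$ is then adjacent to a later column, and the rows contain $P_7$.

It remains to rule out a half link $ab$ followed by an open triple $bcd$ of two matchings. Suppose that $de$ is a matching. Then $cde$ is open, and rule (ii) for $a^-$ and $b^-$ gives $a\nTo d$, $a\nTo e$ and $b\nTo e$. So $e_1d_1c_1b_1a_1b_0c_0$ is a $P_7$. Suppose that $de$ is a half link. Rule (ii) for $e^-$ and $e^+$ on $bcd$ gives $e\To b$ and $b\nTo e$. Claim~\ref{c:twin} for $e^-$ and the link $ab$ then gives $e\nTo a$. So $c_1b_1a_4b_3e_2b_5c_5$ is a $P_7$.
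\end{proof}

We can now finish the class of $(P_6,B_s)$-free graphs. Let $bc$ be a half link. By rule (ii) for $d^+$ and $d^-$ on $abc$, there is no edge between $a$ and $d$. So $a_1b_1c_0b_3c_2d_2$ is a $P_6$.

From now on, $s=1$ in the bull case.

\begin{claim}\label{c:pass}
Let $b,m,c,d$ be consecutive in a cascade. Suppose that $bm$ and $mc$ are matchings, $b\To c$, $c\nTo b$, $cd$ is a half link, and $mcd$ is open. Then every outer vertex adjacent to $b$ is adjacent to $d$.
\end{claim}

\begin{proof}
An outer vertex with trace $101$ on $bmc$ forms a bull with $b_1,c_2,m_1,m_2$. Applied to $d^-$, this gives $d\nTo b$ in the bull case. In the house case $d\nTo b$ follows from Claim~\ref{c:twin} with $(p,q,r)=(d,c,b)$.

Let $w$ be adjacent to $b$ but not to $d$. By rules (i) and (ii) on $mcd$, it is not adjacent to $m$. If $w$ is adjacent to $c$, we have both a bull and $\langle b_2,w,c_3\mid d_0,c_{(0,2)}\rangle$. Otherwise $b_5wb_2c_3d_0c_1m_1$ is a $P_7$.
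\end{proof}

Let $t^1h^1,t^2h^2,\ldots$ be the half links of the main cascade in order.

\begin{claim}\label{c:nested}
If $i<j$, then $t^i\To h^j$.
\end{claim}

\begin{proof}
Let $ab$ and $cd$ be successive half links. An outer vertex adjacent to $b$ is adjacent to $d$. This follows from rules (i) and (ii) on $bcd$ if $bc$ is a link, and from Claim~\ref{c:pass} otherwise. So it suffices to prove $a\To d$. Suppose that $a\nTo d$. If $bc$ is a link, then $b_1a_2b_2c_2d_2c_3b_3$ is a $P_7$.

Otherwise let $p,a,b,m,c,d,q$ be consecutive. Claim~\ref{c:twin} for $c^+$ and the link $ab$ gives $a\nTo c$, and by mirror symmetry $b\nTo d$. If $b\sim c$, we are in the bull case, and $a_0,b_0,m_0,c_0,d_0$ induce a bull. So $b\not\sim c$. The mirror image of Claim~\ref{c:pass} gives $p\nTo c$, because $p^-$ is not adjacent to $a$. Rule (ii) for $m^+$ and $d^+$ on $pab$ gives $p\nTo m$ and $p\nTo d$. By mirror symmetry $b\nTo q$, $m\nTo q$ and $a\nTo q$. Then rule (ii) for $q^+$ on $pab$ gives $p\nTo q$. The triples with a half link are open, so by (C2) each row of these seven columns is a $P_7$.
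\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:P7}]
Choose $j\ge i+2$ with $\gamma(t^i)=\gamma(t^j)$. Put $a=t^{j-1}$, $b=h^{j-1}$, $c=t^j$ and $w=(t^i)^-$. By Claim~\ref{c:nested}, $w$ is adjacent to $b$. By (C4), it is adjacent to neither $c$ nor $c'$. We work in the cascade ending with $c,c'$ given by (C3).

If $b$ and $c$ are the ends of a closed triple $bmc$, then Claim~\ref{c:closed}(a) shows that $cc'$ is a half link and $mcc'$ is open. Now $w$ contradicts Claim~\ref{c:pass}.

So $bc$ is a matching. As $w$ has trace $100$ on $bcc'$, this triple is closed by rule (ii). Suppose that $cc'$ is a half link. Then $c'\nTo b$ by Claim~\ref{c:diag}, and rule (ii) for $(c')^-$ on $abc$ gives $c'\To a$. So $a^+$ has trace $101$ on $bcc'$, contrary to (iii).

Hence $cc'$ is a matching. The vertex $(h^j)^-$ is adjacent to $c$ and not to $b$. By rules (i) and (iv), both $b\To c'$ and $c'\To b$ hold. This contradicts the mirror image of Claim~\ref{c:closed}(b), since $ab$ is a half link and $abc$ is open.
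\end{proof}

\section{A Complete Classification}\label{sec:class}

We begin with the known infinite families of $2P_2$-free critical graphs~\cite{HMRSV,CH23}, written as circular cliques.

\begin{lemma}\label{lem:Q}
If there are finitely many $k$-vertex-critical $(2P_2,H)$-free graphs for every $k$, then $H\le Q_s$ for some $s\ge2$. In particular, $H$ is $2P_2$-free and $(K_3+P_1)$-free, and $H$ is a chain graph if it is triangle-free.
\end{lemma}

\begin{proof}
For $p\ge4$ and $s\ge2$, let $O(p,s)$ be the graph on $\mathbb Z_{ps+1}$ in which two points are adjacent if their circular distance is at least $s$. Its independent sets have at most $s$ points, and deleting a point leaves $p$ independent arcs. So it is $(p+1)$-vertex-critical. A 4-cycle in its complement is too short to wind around the circle, and so has a chord. Thus $O(p,s)$ is $2P_2$-free, and $H\le O(p,s)$ for every $p$ and all large $s$.

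For $p=|H|+4$, two cyclically consecutive points of $H$ leave a gap of length at least $s$. So $\overline H$ is a unit interval graph, and hence is chordal and claw-free. Now embed $H$ in $O(4,s)$. If all gaps are shorter than $s$, a minimal subset of $V(H)$ with this property induces a cycle of length at least five in $\overline H$. So some gap has length at least $s$, and $H\le Q_s$. The last sentence follows from the properties of $\overline H$.
\end{proof}

Next we define five periodic paths. Given a word in the letters $X,Y,Z$, repeat it along $\mathbb Z$ to partition $\mathbb Z$ into sets $X,Y,Z$. Join consecutive integers, and make $Y$ complete to $Z$. Let $G_1$, $G_2$ and $G_4$ arise in this way from the words
\[
YXZX,\qquad YYXZZX,\qquad YXXZXX,
\]
respectively. Obtain $G_3$ from $G_2$ by deleting, for every $x\in X$, the edge between the two neighbors of $x$. Let $G_5$ be the 3-periodic path whose long edges join $i$ to $j$ whenever $i<j$, $i\equiv1$ and $j\equiv0\pmod 3$. A cyclic version of $G_1$ was used for well-quasi-ordering in~\cite{DLP}.

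\begin{lemma}\label{lem:G}
The graphs $G_1,\ldots,G_5$ have the following properties.
\begin{enumerate}[(a)]
\item $G_1$ is $(P_6,P_2+P_4)$-free, and $G_2$ is $(P_6,P_2+P_5)$-free.
\item Every finite chain graph contained in $G_2$ is contained in some $I_s$.
\item $G_2$ does not contain the house with a pendant vertex at one of its vertices of degree three.
\item $G_3$ is $P_6$-free, and does not contain $K_{3,3}$ with an added vertex adjacent to both ends of one edge.
\item $G_4$ is bipartite and $P_8$-free, and $G_5$ is $(P_7,B_2)$-free.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In both graphs $Y\cup Z$ is $P_4$-free and the vertices of $X$ are simplicial, so induced paths have at most five vertices. Every $P_4$ of $G_1$ and every $P_5$ of $G_2$ meets both $Y$ and $Z$. Its nonneighbors lie in the independent set $X$.

(b) If the chain graph misses $Y$ or $Z$, it consists of a path with at most four vertices and isolated vertices. Otherwise it meets $Y$ and $Z$ in independent sets. Its vertices in $X$ have degree at most one, and $2P_2$-freeness allows at most one pendant vertex from $X$ on each side.

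(c) The 4-cycle of the house has two opposite vertices in $Y$ and two in $Z$. So the remaining vertex of the house and the pendant vertex both lie in $X$. But no vertex has two neighbors in $X$.

(d) Each vertex of $Y\cup Z$ has one neighbor on its own side, one neighbor in $X$, and one nonneighbor on the other side, which we call its {\em partner}. Partners have the same neighbor in $X$. An independent set of three vertices in $Y\cup Z$ lies on one side. The second graph in the statement has minimum degree three apart from a vertex in a triangle, so it avoids $X$. Its independent triples then force it onto one side, which is impossible.

Let $p_1\ldots p_6$ be a $P_6$. Suppose that it has an inner vertex $x\in X$. By symmetry it has a subpath $yxzuv$ with $y\in Y$ and $z\in Z$. Every other vertex of $Y\cup Z$ is adjacent to $y$ or $z$, so $u\in Y$ and $v\in X$. The second neighbor of $v$ is adjacent to $y$, so $v$ is an end of the path. The sixth vertex is then a neighbor of $y$ in $Z$ and a nonneighbor of $u$. So it is the partner of $u$ and is adjacent to $v$, a contradiction.

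Hence $p_2,\ldots,p_5\in Y\cup Z$. If $p_1\in X$, the partner of $p_2$ is not on the path, so all nonneighbors of $p_2$ on the path outside $X$ are on the side of $p_2$. No three consecutive vertices are on one side, so $p_6\in X$. By symmetry $p_3$ is on the side of $p_5$, and then $p_3,p_4,p_5$ are on one side. So the path avoids $X$. Now the independent triples $p_1p_3p_5$, $p_1p_4p_6$ and $p_2p_4p_6$ force it onto one side.

(e) In $G_4$ every edge joins integers of different parity. An induced path meeting both $Y$ and $Z$ meets $Y\cup Z$ in a subpath with at most three vertices, and has at most two more vertices at each end. Any other induced path has at most five vertices.

In $G_5$ the vertices congruent to $2$ are simplicial, and the others form a half graph, which is $P_5$-free. So $G_5$ is $P_7$-free. Its triangles are the sets $\{3i+1,3i+2,3i+3\}$. The only nonadjacent pair of pendant vertices at two different corners is $\{3i,3i+4\}$. So $G_5$ is $B_2$-free.
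\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:P5}]
Finiteness follows from Theorems~\ref{thm:chain}, \ref{thm:P5} and~\ref{thm:P7}. Conversely, let $t\ge5$. Since $2P_2\le P_t$, Lemma~\ref{lem:Q} applies. This proves the case $t=5$ and Corollary~\ref{cor:P5}.

Let $t\ge6$. By Lemmas~\ref{lem:periodic} and~\ref{lem:G}, $H$ is contained in each of $G_1$, $G_2$ and $G_3$. If $H$ is triangle-free, then $H\le I_s$ by Lemma~\ref{lem:G}(b). Otherwise embed $H$ in $G_1$, where it has a triangle $xyz$ with $x\in X$, $y\in Y$ and $z\in Z$. As $H$ is $(K_3+P_1)$-free, every other vertex of $H$ in $X$ is adjacent to $y$ or $z$. As $H$ is $2P_2$-free, such a vertex is pendant. There is at most one at $y$ and at most one at $z$.

If $H$ has only one vertex in $Y$ or only one in $Z$, then $H\le B_s$. Otherwise there is no such pendant vertex by Lemma~\ref{lem:G}(c), and $H$ has only two vertices in $Y$ or in $Z$ by Lemma~\ref{lem:G}(d). So $H\le R_s$. This proves the case $t=6$.

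If $t\ge7$, then $H\le G_5$, so $H$ is $B_2$-free. A $B_2$-free induced subgraph of $B_s$ that has a triangle is either the bull or is contained in $R_{s+1}$. If $t\ge8$, then $H\le G_4$, so $H$ is triangle-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Finiteness is Theorem~\ref{thm:chain}. Conversely, let the class be list-finite, and suppose that (i) fails. One of the two graphs, say $F$, is a linear forest, and it contains $2P_2$. If the second hypothesis of the theorem holds, we choose $F$ to contain $3P_2$. By Lemma~\ref{lem:periodic}, $H$ is contained in every $F$-free periodic path.

We first show that $H$ is triangle-free when $3P_2\le F$. Let $i<j$ be adjacent if $j-i=1$ or $j-i\equiv3,5,7\pmod 8$. This is a bipartite 8-periodic path. Suppose that it contains $3P_2$. The nonadjacent pairs of opposite parity in this $3P_2$ form a 6-cycle, in which opposite vertices are adjacent in the graph. Residues change by $\pm1$ along the 6-cycle, so they lift to integer levels. Let $u$ be the largest vertex on the lowest level, and let $w<w'$ be its neighbors on the 6-cycle. Let $u'$ be the other neighbor of $w'$, so $u'$ is adjacent to $w$. If $u'$ is on the level of $u$, then $u'<u<w-1$. Otherwise $u'$ is one level above $w$ and $u'>w'>w$. In both cases $u'$ is nonadjacent to $w$, a contradiction.

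So $H$ is a chain graph by Lemma~\ref{lem:Q}. Assume that (ii) and (vi) fail. By Lemma~\ref{lem:G}(a) and (b), $F$ is $(P_6,P_2+P_5)$-free. Hence $P_2+P_3\le F\le sP_4$ for some $s$.

Let $S_p$ be the $p$-periodic path whose long edges are all pairs $i,j$ with $j-i\not\equiv0,\pm1\pmod p$. Every $P_3$ in $S_p$ has a long edge. For $p\ge5$, the common nonneighbors of the ends of a long edge lie in one residue class. So $S_p$ is $(P_2+P_3)$-free. Embed $H$ in $S_p$ with $p>|H|+4$. Then $H$ misses a residue, so we may view its residues as integers, with minimum $a$ and maximum $d$. Since $H$ is triangle-free, each of them is within $1$ of $a$ or $d$. If $d-a\ge4$, then $H$ is complete bipartite. If $d-a\le2$, then $H\le G_2$. Both contradict the failure of (vi). So $d-a=3$. The only edges of $H$ that are not long join the two middle classes, and there is at most one of them. Thus $H\le W_s$ for some $s$, and we are done if $F\le2P_3$.

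Otherwise $F$ contains $P_1+P_2+P_3$ or $P_2+P_4$. In $S_4$, the even integers and the odd integers each induce a complete bipartite graph. The nonneighbors of a long edge lie in the other one, and every $P_3$ has a long edge. So $S_4$ is $F$-free. Embed $H$ in $S_4$, and let $K$ and $K'$ be its even and odd parts. As $H$ is triangle-free, the edges between $K$ and $K'$ form a matching. If $K$ or $K'$ is edgeless, then $H\le I_s$. So both have edges, and every edge of one has a neighbor in every edge of the other. An edge of $K'$ has at most two neighbors in $K$, and if it has two they are adjacent, because $H$ is bipartite and $K$ is connected. These neighbors cover all edges of $K$, so $K$ is a star and they include its center. The same holds with $K$ and $K'$ exchanged. It follows that the centers can be chosen adjacent. At most one more edge joins $K$ to $K'$, so $H\le D_s$ for some $s$. We are done if $F\le sP_3$.

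Otherwise $P_2+P_4\le F$. Since (vi) fails, $H$ has both centers of $D_s$. So $H$ is a double star, or a $C_4$ with pendant vertices at one or two adjacent vertices. We have $H\le G_1$, where the vertices of $X$ are simplicial and no vertex has three neighbors in $X$. So $H$ contains neither the double star with three leaves at each center nor $C_4$ with three pendant vertices at one vertex. To obtain (v), it remains to show that $H$ does not contain the graph $J$ formed by $C_4$ with a pendant vertex at each of two adjacent vertices.

Obtain $N$ from $S_{10}$ by deleting the edges between even $i,j$ with $j-i\equiv\pm2\pmod{10}$. Every $P_4$ of $N$ has a long edge, and the common nonneighbors of the ends of a long edge lie in one residue class. So $N$ is $F$-free, and we may embed $H$ in $N$. Suppose that $H$ has an edge $bc$ that is not long, with $b$ even. Every vertex joined to $b$ by a long edge is adjacent to $c$. So $H$ lies in the five residue classes $b-2,\ldots,b+2$. These induce a subgraph that is contained in $G_2$, contrary to the failure of (vi). Hence all edges of $H$ are long. No two vertices of $J$ have the same neighborhood, so a copy of $J$ in $H$ uses six distinct residues. The pairs of distinct residues with no long edge between them form a ring of five triangles, which does not contain $K_4-e$. But $\overline J$ contains $K_4-e$, a contradiction.
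\end{proof}

The two theorems leave only the pairs $(F,H)$ in which $H$ has a triangle and $F$ is a disconnected linear forest that contains $2P_2$ but not $3P_2$. Up to isolated vertices there are nine possibilities for $F$. We close with these pairs and with the question of removing the lists.

\medskip
\noindent{\bf Problem.} Which of the remaining pairs define list-finite classes? For $t\ge6$, which classes of $(P_t,H)$-free graphs have finitely many $k$-vertex-critical graphs for every $k$ without being list-finite?

\end{document}
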